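\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\E{\mathbb E}
\newcommand\ta{\mathsf t}
\newcommand\ra{\mathsf r}
\newcommand\norm[1]{\Vert #1\Vert}
\newcommand\Scp[2]{\langle #1,#2\rangle}

\begin{document}

\title[The localization length of disordered quantum walks]{The localization length of disordered quantum walks in one lattice dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a spin-$\frac12$ quantum walk on the line with independent, identically distributed coins. We ask at which exponential rate the expected tunneling amplitude, maximized over all times, decreases with the distance. Under a moment condition, and without any regularity assumption on the coin distribution, this rate lies between the decay rates of the root mean square and of the mean of the transmission amplitude of a finite sample. This fixes the dynamical localization length up to a factor of two. The factor is optimal: one end of the range is attained by every distribution with a bounded density, and the other is approached by distributions of finite support. At weak disorder, away from band edges and band centers, the rate is asymptotically half the Lyapunov exponent, also for Bernoulli noise. The proofs rest on a deterministic two-sided comparison of the eigenfunction correlator with an integral of first-arrival amplitudes.
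\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum walks are the unitary counterparts of random walks. They serve both as building blocks of algorithms and as models of coherent transport \cite{Kem03}. A walker on the line with two internal states has the Hilbert space $\ell_2(\Z)\otimes\C^2$, and one time step is given by
\[
W=U\cdot S,\qquad S(\delta_x\otimes e_\pm)=\delta_{x\pm1}\otimes e_\pm,\qquad U=\bigoplus_{x\in\Z}U_x ,
\]
with two by two unitary matrices $U_x$, the \emph{coins}. Static imperfections of an apparatus are modeled by drawing the coins at random, once and for all.

Such disorder usually stops the walker. Ahlbrecht, Scholz and Werner \cite{ASW11} treated general coin distributions, including discrete ones, under Furstenberg's conditions on the transfer matrices and a moment condition. Their conclusion is \emph{dynamical localization}: the expected amplitude for ever tunneling over a distance $n$ decays faster than any power of $n$. The bound they obtain is $C_1e^{-C_2n^\xi}$ with some $\xi<1$.

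Here we ask for the true decay rate, whose inverse is the dynamical localization length. We bound it from both sides by quantities which refer to a single quasi-energy and a finite sample. The two bounds differ at most by a factor of two, and this gap cannot be narrowed, because for discrete distributions resonant tunneling between mirror images can nearly double the localization length. At weak disorder we determine the rate to leading order.

Exponential decay with \emph{some} rate is known in many related situations. Joye and Merkli \cite{JM10} proved it for walks with absolutely continuous random phases. Walks on the line are closely related to CMV matrices \cite{CGMV10}. For these, with arbitrary compactly supported distributions and away from finitely many exceptional points, almost sure bounds are due to Bucaj et al.\ \cite{BDF19} and bounds in expectation to Zhu \cite{Zhu24}. For the Anderson model with singular distributions, exponential decay in expectation was proved by Ge and Zhao \cite{GZ20}. Pastur and Shamis \cite{PS26} extended it to unbounded and to Markov potentials. In these works on singular disorder the rate is inherited from large deviation estimates and is not matched by a bound in the other direction.

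Jitomirskaya, Kr\"uger and Liu \cite{JKL20} showed that the rate equals the Lyapunov exponent for the supercritical almost Mathieu operator with Diophantine frequency, and asked how the two are related for random potentials. Macera \cite{Mac23} showed that they differ at large disorder. For weak disorder, Gogolin \cite{Gog76} predicted that the mean density of a wave packet decays four times more slowly than the typical one. We know of no earlier result that determines the rate for singular distributions, either up to a universal factor or asymptotically at weak disorder.

Our main tool is an inequality which holds for every fixed sequence of coins and follows from the maximum principle. It takes the place of spectral averaging, of the Wegner estimate and of multiscale analysis. Several other ingredients are borrowed. The description of first arrivals by Schur functions is that of \cite{GVWW13}. Transfer matrices at complex energies were used for dynamical lower bounds in \cite{DT03}. Resonances caused by reflection symmetry go back to \cite{JS94} and are also used in \cite{JKL20}. The expansion at weak disorder is a variant of the method of Pastur and Figotin \cite{PF92}.

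Section \ref{sec:setting} fixes the notation and section \ref{sec:results} states the results. The general bounds are proved in section \ref{sec:proof}. The appendices treat particular classes of coin distributions.

\section{General Setting}\label{sec:setting}

Unless stated otherwise, the coins are independent with a common distribution $\mu$. In the basis $(e_-,e_+)$ we write
\[
U_x=\begin{pmatrix}a_x&b_x\\c_x&d_x\end{pmatrix},\qquad |a_x|=|d_x|,\quad |b_x|=|c_x| .
\]
We always assume $a_x\neq0$, since a coin with $a_x=0$ cuts the line into two pieces. It is convenient to label basis vectors by bonds. The bond $x$ joins the sites $x-1$ and $x$. It carries the right mover $\delta_x^+=\delta_{x-1}\otimes e_+$ and the left mover $\delta_x^-=\delta_x\otimes e_-$. Then
\begin{equation}\label{eq:step}
W\delta_x^+=b_x\delta_x^-+d_x\delta_{x+1}^+,\qquad W\delta_{x+1}^-=a_x\delta_x^-+c_x\delta_{x+1}^+ .
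\end{equation}

Let $\D$ be the open unit disk, $\T$ the unit circle and $d\theta$ the normalized Lebesgue measure on $\T$. We label quasi-energies by the spectral resolution $W^{-1}=\int_\T\theta\,\chi(d\theta)$ and put $\rho_{u,v}=\Scp{v}{\chi(\cdot)u}$.

\begin{definition}
For an arc $I\subset\T$, the \emph{tunneling amplitude} and the \emph{eigenfunction correlator} are
\[
A_I(x,y)=\max_{u,v}\ \sup_{t\in\N}|\Scp{v}{W^t\chi(I)u}|,\qquad Q_I(x,y)=\max_{u,v}|\rho_{u,v}|(I),
\]
where $u\in\{\delta_x^\pm\}$ and $v\in\{\delta_y^\pm\}$. For $p\geq1$, the \emph{decay rates} $\eta^p_-(I)\le\eta^p_+(I)$ are the lower and the upper limit of
\[
-\frac1n\log\E\big(A_I(0,n)^p\big),\qquad n\to\infty .
\]
We omit $I$ if $I=\T$, and $p$ if $p=1$.
\end{definition}

Clearly $A_I\le Q_I\le1$, and $Q_I$ is symmetric in $x$ and $y$. For unit vectors $\phi,\psi\in\C^2$, the quantity $\sup_t|\Scp{\delta_y\otimes\phi}{W^t\delta_x\otimes\psi}|$ studied in \cite{ASW11} is at most the sum of the four numbers $A(x',y')$ with $x'\in\{x,x+1\}$ and $y'\in\{y,y+1\}$. Conversely, each matrix element in $A$ is of that form. The relabeling therefore has no effect on exponential rates.

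\section{Results}\label{sec:results}

For $z\ne0$ the transfer matrices and their products are
\[
T_x(z)=\frac1{a_x}\begin{pmatrix}z\det U_x&c_x\\-b_x&1/z\end{pmatrix},\qquad T^{(n)}=T_{n-1}\cdots T_0 .
\]
In the notation of \cite{ASW11}, $T_x(z)=\tau_{1/z}(U_x)$. Their determinants have modulus one, so their norms are at least one. For $\theta\in\T$, the transmission amplitude of the sites $0,\dots,n-1$ has modulus between $\norm{T^{(n)}(\theta)}^{-1}$ and twice this number, see lemma \ref{lem:scatt}.

By independence, $\E\norm{T^{(n)}}^{-p}$ is supermultiplicative in $n$. For $p>0$ we may therefore define
\begin{equation}\label{eq:gammap}
\gamma_p(\theta)=\lim_{n\to\infty}\frac{-1}{pn}\log\E\norm{T^{(n)}(\theta)}^{-p},\qquad \Gamma_p=\inf_{\theta\in\T}\gamma_p(\theta),
\end{equation}
and the limit is also the infimum over $n$. Thus $\Gamma_1$ is the slowest decay rate of the mean transmission amplitude, and $\Gamma_2$ that of its root mean square. We have $\frac12\Gamma_1\le\Gamma_2\le\Gamma_1$. By Jensen's inequality, $\gamma_p(\theta)$ does not exceed the Lyapunov exponent $\gamma(\theta)=\lim\frac1n\E\log\norm{T^{(n)}(\theta)}$.

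\begin{theorem}\label{thm:main}
Suppose that $M=\E|a_0|^{-\zeta}$ is finite for some $\zeta\in(0,2]$. Then
\[
\tfrac\zeta2\,\Gamma_2\ \le\ \eta_-\ \le\ \eta_+\ \le\ \Gamma_1 .
\]
More precisely, if $q=e^{-\zeta\Gamma_2/2}<1$, then for $n=|x-y|\ge2$
\begin{equation}\label{eq:explicit}
\E A(x,y)\le\E Q(x,y)\le\frac{4eM^{3/2}}{(1-q)^2}\;n\,q^{n-1},
\end{equation}
and $W$ almost surely has a complete set of exponentially decaying eigenfunctions. In particular, if $\E|a_0|^{-\zeta}$ is finite for all $\zeta<2$, then
\begin{equation}\label{eq:sandwich}
\tfrac12\Gamma_1\ \le\ \Gamma_2\ \le\ \eta_-\ \le\ \eta_+\ \le\ \Gamma_1 .
\end{equation}
\end{theorem}

The last condition holds for every $\mu$ of finite support and for every $\mu$ with a bounded density. No irreducibility is assumed. Under the hypotheses of \cite{ASW11} we obtain the following.

\begin{corollary}\label{cor:furst}
Let $\E|a_0|^{-\zeta}$ be finite for some $\zeta\in(0,2]$. Suppose that for every $\theta\in\T$ the closed group generated by the support of the distribution of $T_0(\theta)$ is non-compact and strongly irreducible. Then $\Gamma_2>0$, and \eqref{eq:explicit} holds.
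\end{corollary}

\begin{remark}\label{rem:every}
Theorem 3.1 of the preprint version of \cite{ASW11} asks for these conditions only at almost every $\theta$, while its proof uses them at every $\theta$. They are indeed needed everywhere, as an example in appendix \ref{app:furst} shows.
\end{remark}

Neither end of \eqref{eq:sandwich} can be improved.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item If $\mu$ has a bounded density with respect to the Haar measure, then $\eta_-=\eta_+=\Gamma_1$. For the Haar measure itself this rate is $\log(4/\pi)$.
\item For every $\varepsilon>0$ there is a distribution $\mu$ of finite support with $\Gamma_1>0$ and $\eta_+\le(\frac12+\varepsilon)\Gamma_1$.
\end{enumerate}
\end{theorem}

Part (1) lies in the domain of spectral averaging and is included for comparison. Part (2) shows that the formula valid for regular distributions is false for discrete ones.

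To state the underlying deterministic result, let $W_{j,k}$, for $-\infty\le j\le k\le\infty$, be the walk in which all coins outside the \emph{sample} $[j,k)$ are replaced by the identity. Put
\[
G_{j,k}(v,u)=\Scp{v}{(1-zW_{j,k})^{-1}u},\qquad z\in\D .
\]
For fixed $x<y$ and $x\le m\le y$ let
\[
f_m=G_{-\infty,m}(\delta_m^+,\delta_x^+),\qquad g_m=G_{m,\infty}(\delta_y^+,\delta_m^+).
\]
The function $f_m$ generates the amplitudes for the first arrival at $m$ from $x$, and $g_m$ those for going from $m$ to $y$ without returning. Using boundary values, we set
\[
F(x,y)=\sum_{m=x}^{y-1}\frac1{|a_m|}\int_\T|f_m(\theta)|\,|g_{m+1}(\theta)|\,d\theta .
\]

\begin{theorem}\label{thm:det}
For every sequence of coins and $n=y-x\geq2$,
\begin{equation}\label{eq:detupper}
Q(x,y)\le e\,F(x,y).
\end{equation}
If $|a_m|\ge\kappa>0$ for $x\le m<y$, then conversely
\begin{equation}\label{eq:detlower}
F(x,y)\le C_\kappa\, n^2\,Q(x,y).
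\end{equation}
If the coins are random with $|a_0|\geq\kappa$ and $\Gamma_1>0$, then for some $c>0$
\begin{equation}\label{eq:formula}
c\,n^{-3}\,\E F(0,n)\le\E A(0,n)\le e\,\E F(0,n).
\end{equation}
\end{theorem}

The three factors $f_m$, $a_m$ and $g_{m+1}$ depend on disjoint sets of coins, so the expectation of each integrand factorizes. Hence \eqref{eq:formula} expresses the mean tunneling amplitude, up to a power of $n$, through averages at fixed quasi-energy. We do not prove that $\eta_-=\eta_+$ for every singular $\mu$.

Finally, suppose that a fixed coin $U^0$ with $a^0\neq0$ is implemented with small errors,
\[
U_x=U^0e^{i\lambda Y_x},\qquad\lambda>0,
\]
where the $Y_x$ are independent, identically distributed, bounded Hermitian matrices of mean zero. Call $\theta$ \emph{regular} if
\[
|1+\theta^2\det U^0|=2|a^0|\cos k\quad\text{for some }k\in(0,\pi/2).
\]
These are the points in the bands of the unperturbed walk other than edges and centers. Let $T^0$ and $\dot T$ be the value and the $\lambda$-derivative of $T_0(\theta)$ at $\lambda=0$, and put
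\[
\sigma(\theta)=\frac{\E|\det(T^0\dot T-\dot TT^0)|}{8\sin^2k}.
\]

\begin{theorem}\label{thm:weak}
Let $I$ be a closed arc of positive length consisting of regular points. As $\lambda\to0$, we have $\gamma(\theta)=\lambda^2\sigma(\theta)+O(\lambda^3)$ uniformly on $I$, and
\[
\eta_\pm(I)=\tfrac12\lambda^2\min_I\sigma+O(\lambda^3).
\]
For each fixed $p>1$ the same formula holds for $\eta^p_\pm(I)$, with error $O(\lambda^{5/2})$.
\end{theorem}

For $p=2$ the mean tunneling probability thus decays at the rate $\gamma/2$ to leading order, to be compared with the typical rate $2\gamma$. This is Gogolin's factor of four. For example, the Hadamard coin multiplied by a Bernoulli phase $e^{\pm i\lambda}$ has $\sigma=\frac12\cot^2k$.

\section{Proof}\label{sec:proof}

\subsection{Outline of the proof}

Sections \ref{sec:samples} and \ref{sec:resolvent} express the resolvent through scattering amplitudes. We find a function $h$ on the disk which is small only where all bonds between $x$ and $y$ are resonant at once. Where $h$ is large, the resolvent is dominated by the integrand of $F$. On a level line of $h$, the Poisson integral of the total variation of the spectral measure is dominated by it as well. Gluing the two bounds gives a superharmonic function and proves \eqref{eq:detupper} in section \ref{sec:det}. In section \ref{sec:upper} we expand $f_m$ and $g_m$ in transmission amplitudes and take expectations. Section \ref{sec:lower} contains the bound in the opposite direction, and section \ref{sec:eigen} completes the proofs of theorems \ref{thm:main} and \ref{thm:det}.

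\subsection{Finite samples and transfer matrices}\label{sec:samples}

The transmission and reflection amplitudes of a sample are
\begin{align*}
\ta_{j,k}&=G_{j,k}(\delta_k^+,\delta_j^+),&\ra_{j,k}&=G_{j,k}(\delta_j^-,\delta_j^+),\\
\ta'_{j,k}&=G_{j,k}(\delta_j^-,\delta_k^-),&\ra'_{j,k}&=G_{j,k}(\delta_k^+,\delta_k^-).
\end{align*}
For the two half-lines at the bond $x$ we write $L_x=\ra'_{-\infty,x}$ and $R_x=\ra_{x,\infty}$. We denote the norm of $L^2(\T)$, and of the Hardy space $H^2$, by $\norm{\cdot}_2$.

\begin{lemma}\label{lem:scatt}\leavevmode
\begin{enumerate}
\item If $u$ and $v$ are basis vectors and one of them lies on the bond $j$ or $k$, then $\norm{G_{j,k}(v,u)}_2\le1$.
\item Transmission amplitudes are bounded by $1$ on $\D$. Reflection amplitudes, including $L_x$ and $R_x$, are bounded by $|z|$.
\item For a finite sample and $0<|z|\le1$, the product $T=T_{k-1}\cdots T_j$ satisfies
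\begin{equation}\label{eq:TS}
T=\frac1{\ta'}\begin{pmatrix}\ta\ta'-\ra\ra'&\ra'\\-\ra&1\end{pmatrix},\qquad|\ta|=|\ta'|\ge\norm T^{-1}.
\end{equation}
\item For $|z|=1$ we have $|\ra|^2=|\ra'|^2=1-|\ta|^2$ and $\norm T=(1+|\ra|)/|\ta|$. The set $\mathcal P=\{v\in\C^2:|v_1|=|v_2|\}$ is invariant under $T$, and for $v=(w,1)$ with $w\in\T$,
\begin{equation}\label{eq:stretch}
\frac{\norm v}{\norm{Tv}}=\frac{|\ta|}{|1-\ra w|},\qquad\frac{\norm v}{\norm{T^{-1}v}}=\frac{|\ta|}{|1-\ra'\bar w|}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Under $W_{j,k}$ the outgoing vectors $\delta_k^+,\delta_j^-$ move away freely for positive times. The incoming vectors $\delta_j^+,\delta_k^-$ do so for negative times. Each of the four therefore has an orthonormal orbit, and (1) is Bessel's inequality.

The spectral measure of each of these vectors is $d\theta$. For $u$ incoming and $v$ outgoing, the mixed spectral measure thus has a density bounded by one. Moreover $\Scp v{W_{j,k}^{-t}u}=0$ for $t>0$, so $G_{j,k}(v,u)$ is the Poisson integral of this density. Reflection amplitudes vanish at $z=0$, and the Schwarz lemma completes (2).

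By \eqref{eq:step}, the equation $\psi=zW\psi$ reads at the site $x$
\[
\big(\psi^-(x),\psi^+(x+1)\big)=zU_x\big(\psi^-(x+1),\psi^+(x)\big),
\]
where $\psi^\pm(x)=\Scp{\delta_x^\pm}\psi$. Equivalently, $T_x(z)$ maps $(\psi^+,\psi^-)(x)$ to $(\psi^+,\psi^-)(x+1)$. Apply this to $\psi=(1-zW_{j,k})^{-1}u$ for the two incoming vectors $u$. We get $T(1,\ra)=(\ta,0)$ and $T(0,\ta')=(\ra',1)$, which is the formula for $T$. The amplitudes are bounded rational functions and so extend to $\T$. Since $\det T=\ta/\ta'$ has modulus one, (3) follows.

For $|z|=1$, the unitarity of $zU_x$ shows that $T$ preserves the form $|v_1|^2-|v_2|^2$. Such a matrix has $|T_{12}|=|T_{21}|$, $|T_{22}|^2-|T_{21}|^2=1$ and norm $|T_{22}|+|T_{21}|$. This and \eqref{eq:TS} give (4).
\end{proof}

In particular $\norm{T_x(\theta)}\le2/|a_x|$. Since $1-|\ra|\ge|\ta|^2/2$ on $\T$, we also have there
\begin{equation}\label{eq:average}
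|\ta|\le\int_\T\frac{|\ta|\,dw}{|1-\ra\ell w|}\le C|\ta|\log\frac e{|\ta|}\qquad\text{for all }|\ell|\le1 .
\end{equation}

\subsection{Resolvent formula}\label{sec:resolvent}

A matrix element of $(1-zW)^{-1}=\sum_tz^tW^t$ is a sum over paths of basis vectors. Each step carries the weight $z$ times its coefficient in \eqref{eq:step}. Cutting paths at their visits to a given vector yields identities between power series. By lemma \ref{lem:scatt}, those below hold throughout $\D$.

Fix $x<y$ with $n=y-x\ge2$, and put $G=\Scp{\delta_y^+}{(1-zW)^{-1}\delta_x^+}$. A loop at $\delta_m^+$ or $\delta_m^-$ consists of alternating excursions to the right and to the left. Both diagonal elements of the resolvent on the bond $m$ therefore equal
\[
G_m=(1-L_mR_m)^{-1}.
\]
Cutting at the first and the last visit to $\delta_m^+$ gives
\begin{equation}\label{eq:fGg}
G=f_m\,G_m\,g_m,\qquad x\le m\le y,
\end{equation}
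where $f_x=g_y=1$. Summing over repeated reflections at the site $m$ gives
\begin{equation}\label{eq:rec}
\begin{gathered}
\frac{f_{m+1}}{f_m}=\frac{zd_m}{1-zb_mL_m},\qquad\frac{g_m}{g_{m+1}}=\frac{zd_m}{1-zc_mR_{m+1}},\\
L_{m+1}=zc_m+\frac{z^2a_md_mL_m}{1-zb_mL_m},\qquad R_m=zb_m+\frac{z^2a_md_mR_{m+1}}{1-zc_mR_{m+1}} .
\end{gathered}
\end{equation}
Summing over the loops at $\delta_x^+$ and at $\delta_y^+$, respectively, gives
\begin{equation}\label{eq:block}
f_m=\frac{\ta_{x,m}}{1-\ra_{x,m}L_x},\qquad g_m=\frac{\ta_{m,y}}{1-\ra'_{m,y}R_y}.
\end{equation}

Now define
\begin{align*}
D_m&=(1-zb_mL_m)(1-L_{m+1}R_{m+1})\\
&=(1-zb_mL_m)(1-zc_mR_{m+1})-z^2a_md_mL_mR_{m+1},
\end{align*}
where the second line follows from \eqref{eq:rec}, and
\[
h(z)=\sum_{m=x}^{y-1}\frac{|D_m(z)|}{|zd_m|^2},\qquad\Phi(z)=\sum_{m=x}^{y-1}\Big|\frac{f_m(z)g_{m+1}(z)}{zd_m}\Big| .
\]
The function $h:\D\to(0,\infty]$ is continuous, and $h(0)=\infty$. The product $f_mg_{m+1}$ lies in $H^1$ and vanishes to order $n-1$ at the origin. Hence $\Phi$ is a sum of moduli of $H^1$ functions, and $\int_\T\Phi\,d\theta=F(x,y)$.

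We write $P[\nu](z)=\int\frac{1-|z|^2}{|\theta-z|^2}\nu(d\theta)$ for the Poisson integral.

\begin{lemma}\label{lem:key}
Let $u\in\{\delta_x^\pm\}$, $v\in\{\delta_y^\pm\}$ and $\rho=\rho_{u,v}$.
\begin{enumerate}
\item Where $h\ge2$, we have $|P[\rho]|\le\Phi$.
\item Where $h=2$, we have $P[|\rho|]\le e\,\Phi$ and $1-|z|^2\le4/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P[\rho](0)=0$, we may assume $z\neq0$. By \eqref{eq:fGg} at $m+1$ and \eqref{eq:rec}, we have $G=zd_mf_mg_{m+1}/D_m$ for each $m$. Therefore
\begin{equation}\label{eq:Gh}
|G|\,h=\Phi .
\end{equation}
The four matrix elements of the resolvent from the bond $x$ to the bond $y$ are $G$, $L_xG$, $R_yG$ and $L_xR_yG$. The four from $y$ to $x$ arise in the same way from
\[
\Scp{\delta_x^-}{(1-zW)^{-1}\delta_y^-}=G_y\prod_{m=x}^{y-1}\frac{za_m}{1-zb_mL_m}.
\]
This formula is the mirror image of $G=G_xg_x$, and its modulus is $|G_yf_y|=|G|$. Expanding the Poisson kernel gives, for any two vectors,
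\[
P[\rho_{u,v}](z)=\Scp v{(1-zW)^{-1}u}+\overline{\Scp u{(1-zW)^{-1}v}}-\Scp vu .
\]
Hence $|P[\rho]|\le2|G|=2\Phi/h$, which proves (1).

The same formula gives $P[\rho_{u,u}]\le2|G_x|$ and $P[\rho_{v,v}]\le2|G_y|$. By the Cauchy--Schwarz inequality, $P[|\rho|]\le2|G_xG_y|^{1/2}$. Multiply \eqref{eq:fGg} at $m=x$ by \eqref{eq:fGg} at $m=y$, and use \eqref{eq:rec} and the second expression for $D_m$:
\begin{align*}
\frac{|G_xG_y|}{|G|^2}=\frac1{|f_yg_x|}&=\prod_{m=x}^{y-1}\frac{|D_m+z^2a_md_mL_mR_{m+1}|}{|zd_m|^2}\\
&\le\prod_{m=x}^{y-1}\Big(1+\frac{|D_m|}{|zd_m|^2}\Big)\le e^h .
\end{align*}
With \eqref{eq:Gh} we get $P[|\rho|]\le2e^{h/2}\Phi/h$, which equals $e\Phi$ at $h=2$. Finally,
\[
|D_m|\ge(1-|b_m|)(1-|z|^2)\ge\tfrac12|d_m|^2(1-|z|^2),
\]
so $h\ge\frac n2(1-|z|^2)$.
\end{proof}

\subsection{The deterministic inequality}\label{sec:det}

\begin{proof}[Proof of \eqref{eq:detupper}]
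Let $\rho$ be as in lemma \ref{lem:key}. Consider the harmonic functions $H=P[|\rho|]$ and $V=e\,P[\Phi\,d\theta]$. The modulus of an $H^1$ function is dominated by the Poisson integral of its boundary modulus, so $V\ge e\Phi$ on $\D$. The set $\Omega=\{h>2\}$ is open and contains $0$. Put
\begin{equation}\label{eq:glue}
\Psi=\min(H,V)\ \text{ on }\Omega,\qquad\Psi=H\ \text{ on }\D\setminus\Omega .
\end{equation}
By lemma \ref{lem:key}(2), $H\le V$ on $\D\cap\partial\Omega$, so $\Psi$ is continuous. On $\Omega$ it is a minimum of harmonic functions. At a point outside $\Omega$ it coincides with its harmonic majorant $H$, so its means over small circles do not exceed its value there. Thus $\Psi$ is superharmonic on $\D$.

We have $|P[\rho]|\le H$ everywhere, and $|P[\rho]|\le V$ on $\Omega$ by lemma \ref{lem:key}(1). Hence $|P[\rho]|\le\Psi$, and for $r<1$
\[
\int_\T|P[\rho](r\theta)|\,d\theta\le\Psi(0)\le V(0)=e\,F(x,y).
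\]
As $r\to1$, the measures $P[\rho](r\theta)\,d\theta$ converge weakly to $\rho$. Therefore $|\rho|(\T)\le eF(x,y)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:detlower}]
Let $B=2/\kappa$. On $\T$, the ratios in the first line of \eqref{eq:rec} have modulus in $[1/B,B]$, so $B^{-n}\le\Phi/n\le B^n$. Also $|D_m|\le5$, and \eqref{eq:Gh} gives $\Phi/n\le5\kappa^{-2}|G|$ almost everywhere on $\T$.

The function $G$ is the Cauchy transform of a measure of total variation at most $Q=Q(x,y)$. Kolmogorov's theorem \cite{CMR06} states that the set $\{|G|>\alpha\}\subset\T$ then has measure at most $CQ/\alpha$, with an absolute constant $C$. Hence $\int|G|^s\le(CQ)^s/(1-s)$ for $0<s<1$. With $s=1-1/n$ we obtain
\[
\frac Fn\le B\int_\T(\Phi/n)^s\,d\theta\le C'_\kappa\,n\,Q^s .
\]
Raise this to the power $1/s=1+\frac1{n-1}$ and use $F/n\ge B^{-n}$. This gives $F\le C_\kappa n^2Q$.
\end{proof}

For theorem \ref{thm:weak} we need a version of \eqref{eq:detupper} which is local in the quasi-energy.

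\begin{proposition}\label{prop:local}
Let $I\subset J$ be open arcs with $\operatorname{dist}(I,\T\setminus J)\ge2\varepsilon>0$. For $n\ge8/\varepsilon^2$,
\[
Q_I(x,y)\le2e^{1+4/\varepsilon^2}\Big(\int_J\Phi\,d\theta+e^{-n}F(x,y)\Big).
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be the outer function with $|\varphi|=1$ on $J$ and $|\varphi|=e^{-n}$ on $\T\setminus J$. This time put
\[
H=P[1_I|\rho|],\qquad V=e^{1+4/\varepsilon^2}P\big[|\varphi|\Phi\,d\theta\big]+\tfrac12|\rho|(I).
\]
Consider a point $z$ with $1-|z|^2\le4/n$. If $\operatorname{dist}(z,I)\ge\varepsilon$, then
\[
H(z)\le\frac4{n\varepsilon^2}|\rho|(I)\le V(z).
\]
Otherwise $\operatorname{dist}(z,\T\setminus J)\geq\varepsilon$, so $\log|\varphi(z)|\ge-4/\varepsilon^2$ and $V(z)\ge e\Phi(z)$. By lemma \ref{lem:key}(2), we again have $H\le V$ on $\D\cap\partial\Omega$. Thus \eqref{eq:glue} defines a nonnegative superharmonic function $\Psi$.

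For $\theta\in I$ and $r$ close to one, the second case applies at $r\theta$. There, lemma \ref{lem:key}(1) gives
\[
\Psi\ge\min\big(H,|P[\rho]|\big)\ge|P[\rho]|-P[1_{\T\setminus I}|\rho|].
\]
As $r\to1$, the last term tends to zero uniformly on compact subarcs of $I$. Integrating over these and exhausting $I$ yields $|\rho|(I)\le\Psi(0)\le V(0)$. Subtracting $\frac12|\rho|(I)$ proves the claim.
\end{proof}

\subsection{Dynamical localization}\label{sec:upper}

The next bound does not require identical distributions. Let
\[
\mathcal C(j,k)=\sup_{\theta\in\T}\E|\ta_{j,k}(\theta)|^2
\]
be the largest mean conductance of the sample $[j,k)$.

\begin{proposition}\label{prop:indep}
Let the coins be independent, with $\E|a_m|^{-\zeta}\le M$ for all $m$ and some $\zeta\in(0,2]$. For $y-x\ge2$,
\[
\E Q(x,y)\le eM^{3/2}\sum_{j\le x\le m<y\le k}\big(\mathcal C(j,m)\,\mathcal C(m+1,k)\big)^{\zeta/4}.
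\]
\end{proposition}

\begin{proof}
Sort the paths contributing to $f_m$ by the leftmost site $j$ at which they are scattered. If $j<x$, such a path first arrives at $\delta_{j+1}^-$ and is reflected with weight $zc_j$. It then goes from $\delta_{j+1}^+$ to $\delta_m^+$ within the sample $[j,m)$, which contributes $\ta_{j,m}/(zd_j)$. For $g_{m+1}$ we use the rightmost site $k-1$ and the last visit to $\delta_{k-1}^-$. This gives $f_m=\sum_{j\le x}f^{(j)}$ and $g_{m+1}=\sum_{k\ge y}g^{(k)}$, with $f^{(x)}=\ta_{x,m}$, $g^{(y)}=\ta_{m+1,y}$ and
\begin{align*}
f^{(j)}&=\frac{c_j}{d_j}\,\alpha_j\,\ta_{j,m},&\alpha_j&=G_{j+1,m}(\delta_{j+1}^-,\delta_x^+),&&j<x,\\
g^{(k)}&=\frac{b_{k-1}}{d_{k-1}}\,\beta_k\,\ta_{m+1,k},&\beta_k&=G_{m+1,k-1}(\delta_y^+,\delta_{k-1}^-),&&k>y.
\end{align*}
The partial sums are matrix elements of resolvents of finite samples. Their Taylor coefficients are bounded by one, and each is eventually constant. Both series therefore converge locally uniformly on $\D$, and the $H^1$ norm of $f_mg_{m+1}$ is at most the sum of those of the products $f^{(j)}g^{(k)}$. Put $s=\zeta/2\leq1$. Since $Q\le Q^s$, the inequality \eqref{eq:detupper} implies
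\begin{equation}\label{eq:triple}
Q(x,y)\le e\sum_{j,m,k}|a_m|^{-s}\Big(\int_\T|f^{(j)}||g^{(k)}|\,d\theta\Big)^s .
\end{equation}

Fix $j,m,k$. Let $X(\theta)$ be the expectation of $|f^{(j)}(\theta)|$, conditioned on $U_j$ if $j<x$. Let $X'(\theta)$ be that of $|g^{(k)}(\theta)|$, conditioned on $U_{k-1}$ if $k>y$. The objects $f^{(j)}$, $a_m$ and $g^{(k)}$ are independent. By the conditional Jensen inequality and the Cauchy--Schwarz inequality, the corresponding term of the sum in \eqref{eq:triple} has expectation at most
\[
M^{1/2}\;\E\norm X_2^s\;\E\norm{X'}_2^s .
\]
For $j<x$ the function $\alpha_j$ does not depend on $U_j$. Hence
\[
\norm X_2^2\le|a_j|^{-2}Z,\qquad Z=\int_\T\E|\alpha_j|^2\;\E\big(|\ta_{j,m}|^2\,\big|\,U_j\big)\,d\theta .
\]
Lemma \ref{lem:scatt}(1) gives $\norm{\alpha_j}_2\le1$, so $\E Z\le\mathcal C(j,m)$. Consequently
\[
\E\norm X_2^s\le\big(\E|a_j|^{-2s}\big)^{1/2}\big(\E Z^s\big)^{1/2}\le M^{1/2}\mathcal C(j,m)^{s/2}.
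\]
For $j=x$ the final bound is immediate, since $M\geq1$. The same argument applies to $X'$, and the proposition follows.
\end{proof}

For identically distributed coins, lemma \ref{lem:scatt}(4) and the fact that the limit in \eqref{eq:gammap} is an infimum give $\mathcal C(j,k)\le4e^{-2\Gamma_2(k-j)}$. Each term in proposition \ref{prop:indep} is then at most $4q^{k-j-1}$. Summation proves \eqref{eq:explicit}, and hence $\eta_-\ge\zeta\Gamma_2/2$.

\subsection{A lower bound on the tunneling amplitude}\label{sec:lower}

Let $x=0$ and $y=n$. By \eqref{eq:fGg}, \eqref{eq:block} and \eqref{eq:TS},
\begin{equation}\label{eq:Glower}
|G(z)|=\frac{|\ta_{0,n}|}{|1-\ra_{0,n}L_0|\,|1-L_nR_n|}\ge\tfrac14\norm{T^{(n)}(z)}^{-1},\qquad0<|z|<1 .
\end{equation}

\begin{proposition}\label{prop:lower}
Let $\theta_0\in I$ and $\omega=\sup_{\theta\in\T\setminus I}|\theta+\theta_0|/2$, with $\omega=0$ if $I=\T$. If $\omega<e^{-\gamma_p(\theta_0)}$, then $\eta_+^p(I)\le p\,\gamma_p(\theta_0)$. In particular $\eta_+\le\Gamma_1$.
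\end{proposition}

\begin{proof}
Let $\rho=\rho_{\delta_0^+,\delta_n^+}$ and $\varphi(z)=\big((1+z\bar\theta_0)/2\big)^n=\sum_{l=0}^n\varphi_lz^l$, so that $\sum_l|\varphi_l|=1$. The coefficient of $z^t$ in $\varphi G$ vanishes for $t<n$. For $t\ge n$ it equals
\[
\sum_{l=0}^n\varphi_l\Scp{\delta_n^+}{W^{t-l}\chi(I)\delta_0^+}+\int_{\T\setminus I}\varphi(\theta)\theta^{-t}\rho(d\theta),
\]
which has modulus at most $A_I(0,n)+\omega^n$. Evaluating at $z=r\theta_0$ and using \eqref{eq:Glower}, we get
\[
A_I(0,n)+\omega^n\ge\frac{1-r}4\Big(\frac{1+r}2\Big)^n\norm{T^{(n)}(r\theta_0)}^{-1}.
\]
Supermultiplicativity holds at $r\theta_0$ as well. For every $\ell\geq1$, therefore,
\begin{multline*}
\limsup_{n\to\infty}\frac{-1}n\log\E\big(A_I(0,n)+\omega^n\big)^p\\
\le-p\log\frac{1+r}2-\frac1\ell\log\E\norm{T^{(\ell)}(r\theta_0)}^{-p}.
\end{multline*}
Let $r\to1$, using dominated convergence, and then $\ell\to\infty$. The right side tends to $p\gamma_p(\theta_0)$. By the assumption on $\omega$, the term $\omega^n$ is negligible at this rate.
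\end{proof}

\subsection{Eigenfunctions}\label{sec:eigen}

Assume $\Gamma_2>0$. By \eqref{eq:explicit}, $\E Q(x,y)\le Ce^{-c|x-y|}$ for some $c>0$. Almost surely, then, $\sum_ye^{c|y|/2}Q(x,y)<\infty$ for all $x$. The orbit of each basis vector thus has uniformly small tails. By the unitary RAGE theorem \cite[Appendix D]{ASW11}, such a vector lies in the pure point subspace. Each eigenvalue is simple, because the Wronskian of two square summable solutions has constant modulus and tends to zero. For an orthonormal eigenbasis $(\psi_i)$ this gives
\[
|\rho_{u,v}|(\T)=\sum_i|\Scp u{\psi_i}|\,|\Scp v{\psi_i}| .
\]
Hence every $\psi_i$ decays exponentially, and theorem \ref{thm:main} is proved.

It remains to prove \eqref{eq:formula}. Take $u$ on the bond $0$ and $v$ on the bond $n$. Each term of the last sum is the modulus of a time average of $\theta_i^t\Scp v{W^tu}$, where $\theta_i$ is the quasi-energy of $\psi_i$. It is therefore at most $A(0,n)$. Let $K\in\N$. At most $4(2Kn+1)$ of the $\psi_i$ have half or more of their squared norm on the bonds $[-Kn,Kn]$. Each of the others has $\ell_1$ norm at least $1/\sqrt2$ on the remaining bonds. Thus
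\[
Q(0,n)\le4(2Kn+1)A(0,n)+2\sqrt2\sum_{|y|>Kn}Q(0,y).
\]
Choose $K$ with $cK>\Gamma_1$. Since $\eta_+\le\Gamma_1$, the expectation of the last sum is $o(\E A(0,n))$. Hence $\E Q(0,n)\le Cn\,\E A(0,n)$. Together with \eqref{eq:detupper} and \eqref{eq:detlower}, this completes the proof of theorem \ref{thm:det}.

\appendix

\section{Products of random matrices}

On $\T$, the matrix $T_x/\sqrt{\det T_x}$ belongs to $\mathrm{SU}(1,1)$. The Cayley transform conjugates this group unitarily to $\mathrm{SL}(2,\mathbb R)$ and maps $\mathcal P$ to the complex multiples of real vectors. In this appendix $v$ ranges over the unit vectors of $\mathcal P$.

\subsection{Furstenberg's conditions}\label{app:furst}

\begin{proof}[Proof of corollary \ref{cor:furst}]
The argument is standard. Consider a distribution on $\mathrm{SL}(2,\mathbb R)$ with a finite logarithmic moment which generates a non-compact, strongly irreducible group. By Furstenberg's theorem \cite[Part A, Chapters II and III]{BL85}, its Lyapunov exponent is positive and is the limit of $\frac1n\E\log\norm{T^{(n)}v}$, uniformly in $v$.

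Given $\theta_0$, there is thus an $\ell$ with $\E\log\norm{T^{(\ell)}(\theta)v}\ge1$ for all $v$ and all $\theta$ near $\theta_0$. Here we use continuity in $(\theta,v)$, which follows from
\[
\big|\log\norm{T^{(\ell)}(\theta)v}\big|\le\sum_{0\le x<\ell}\log(2/|a_x|).
\]
The same bound and the moment condition give $\E\norm{T^{(\ell)}(\theta)v}^{-s}\le1-s+Cs^2$ for small $s$. Fix $s\in(0,1)$ for which this is less than one, and iterate. Since $\norm T^{-1}\le\norm{Tv}^{-s}$, the function $\gamma_1$ has a positive lower bound near $\theta_0$. By compactness $\Gamma_2\geq\Gamma_1/2>0$.
\end{proof}

We turn to remark \ref{rem:every}. The mechanism is the one known from random polymer models \cite{JSS03}. Let $\mu$ be supported on the identity and the Hadamard coin $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. If $\theta$ is not a root of unity, the first transfer matrix acts on the Riemann sphere as an irrational rotation about $0$ and $\infty$. The second maps both of these points outside $\{0,\infty\}$. There is then no finite invariant set and no common fixed point in $\D$, so the group is strongly irreducible and non-compact.

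At $z=1$, however, the transfer matrices are the identity and $\left(\begin{smallmatrix}-\sqrt2&1\\-1&\sqrt2\end{smallmatrix}\right)$, and they form a group of order two. In a norm invariant under this group, $T_x(1-1/n)$ has norm $1+O(1/n)$. Hence $\norm{T^{(n)}(1-1/n)}\le C$. Now \eqref{eq:Glower} and $|G(z)|\le A(0,n)/(1-|z|)$ give $A(0,n)\ge c/n$ for every realization.

\subsection{Weak disorder}

Fix a closed arc $I'$ of regular points which contains $I$ in its interior. In the following lemma and its proof, all estimates are uniform in $\theta\in I'$ and $s\in[0,1]$.

\begin{lemma}\label{lem:weak}
For small $\lambda$ we have $\gamma=\lambda^2\sigma+O(\lambda^3)$ and, uniformly in $v$ and $n$,
\[
\log\E\norm{T^{(n)}v}^{-s}=-n\lambda^2\big(s-\tfrac{s^2}2\big)\sigma+O(n\lambda^3+1).
\]
The same estimate holds with $(T^{(n)})^{-1}$ in place of $T^{(n)}$.
\end{lemma}

\begin{proof}
The trace of $T^0$ has modulus $2\cos k$. After multiplication by a phase and conjugation by a bounded, non-random element of $\mathrm{SU}(1,1)$, the matrix $T_0$ becomes
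\[
\begin{pmatrix}e^{ik'}&0\\0&e^{-ik'}\end{pmatrix}\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix},\qquad\alpha=1+O(\lambda),\quad\beta=\lambda\beta_1+O(\lambda^2),
\]
where $k'=\pm k$ and $|\alpha|^2=1+|\beta|^2$. The number $\beta_1$ is real linear in $Y_0$, so $\E\beta_1=0$. In this basis one reads off $|\det(T^0\dot T-\dot TT^0)|=4|\beta_1|^2\sin^2k$. Thus $\sigma=\frac12\E|\beta_1|^2$.

The matrix maps the direction $(w,1)$, $w\in\T$, to $(w',1)$ with $w'=e^{2ik'}w+O(\lambda)$. It stretches this direction by $N(w)=|\alpha||1+\xi|$, where $\xi=\bar\beta w/\bar\alpha$. Taylor expansion gives
\[
N^{-s}=1-\tfrac s2|\beta|^2+\tfrac{s^2}4|\xi|^2-s\operatorname{Re}\xi+\tfrac s2\big(\tfrac s2+1\big)\operatorname{Re}\xi^2+O(\lambda^3).
\]
Therefore
\[
\E N(w)^{-s}=1-\lambda^2\big(s-\tfrac{s^2}2\big)\sigma+\lambda^2\operatorname{Re}(q_1w+q_2w^2)+O(\lambda^3)
\]
with bounded coefficients $q_1,q_2$. Since $\theta$ is regular, $e^{2ik'}$ and $e^{4ik'}$ stay away from $1$. Put
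\[
\varphi(w)=1+\lambda^2\operatorname{Re}\Big(\frac{q_1w}{1-e^{2ik'}}+\frac{q_2w^2}{1-e^{4ik'}}\Big).
\]
Substitution gives
\[
\E\big(N(w)^{-s}\varphi(w')\big)=\Big(1-\lambda^2\big(s-\tfrac{s^2}2\big)\sigma+O(\lambda^3)\Big)\varphi(w).
\]
As $\frac12\le\varphi\le2$ for small $\lambda$, iteration proves the displayed estimate. The inverse matrices have the same form, with $-k'$ in place of $k'$ and the same $|\beta_1|$.

Likewise, $\E\log N(w)=\lambda^2\sigma+\lambda^2\operatorname{Re}(q_1'w+q_2'w^2)+O(\lambda^3)$. The middle term equals $\lambda^2\,\E(\varphi_0(w)-\varphi_0(w'))+O(\lambda^3)$ for a bounded trigonometric polynomial $\varphi_0$, and so it telescopes along the orbit. By \eqref{eq:stretch}, the average of $\log\norm{Tv}$ over the directions $w$ is $-\log|\ta|=\log\norm T+O(1)$. This gives the formula for $\gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:weak}]
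For small $\lambda$ we have $|a_x|\ge|a^0|/2$. In \eqref{eq:block}, $L_x$ is independent of the sample $[x,m)$. The function
\[
\ell\mapsto\E\frac{|\ta_{x,m}|}{|1-\ra_{x,m}\ell|}
\]
is subharmonic on the disk and continuous up to the boundary, so it takes its maximum on $\T$. There it is controlled by \eqref{eq:stretch} and lemma \ref{lem:weak} with $s=1$. The function $g_{m+1}$ is treated in the same way, using the inverse matrices. For almost all $\theta\in I'$ we obtain
\[
\E|f_m|\;\E|g_{m+1}|\le C\exp\big(-\tfrac n2\lambda^2\sigma(\theta)+Cn\lambda^3\big).
\]
Insert this into proposition \ref{prop:local}, applied to open arcs slightly larger than $I$, and use $F\le2n/|a^0|$. Let $n\to\infty$ and then shrink these arcs to $I$. As $A_I^p\le A_I\le Q_I$,
\[
\eta_-^p(I)\ge\tfrac12\lambda^2\min_I\sigma-O(\lambda^3)\qquad\text{for all }p\ge1 .
\]

For the converse put $\Lambda(s)=s\gamma_s(\theta)$. For $s\le1$, the average of $\norm{T^{(n)}v}^{-s}$ over the directions lies between $\norm{T^{(n)}}^{-s}$ and $Cn\norm{T^{(n)}}^{-s}$, by \eqref{eq:average} and Jensen's inequality. The lemma gives
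\[
\Lambda(s)=\lambda^2\big(s-\tfrac{s^2}2\big)\sigma+O(\lambda^3),\qquad0<s\le1 .
\]
By H\"older's inequality $\Lambda$ is concave. For $p>1$ it follows that
\[
\Lambda(p)\le\Lambda(1)+(p-1)\frac{\Lambda(1)-\Lambda(1-\sqrt\lambda)}{\sqrt\lambda}=\tfrac12\lambda^2\sigma+O(\lambda^{5/2}).
\]
Choose $\theta_0\in I$ at angular distance at least $K\lambda$ from the endpoints of $I$ and at most $K\lambda$ from a minimizer of $\sigma$ on $I$. For a large constant $K$ and small $\lambda$ we have $\cos(K\lambda/2)<e^{-\gamma_p(\theta_0)}$. Proposition \ref{prop:lower} then gives $\eta_+^p(I)\le p\gamma_p(\theta_0)$. Since $\sigma$ is Lipschitz on $I$, the theorem follows.
\end{proof}

\section{Measures with a bounded density}

We prove theorem \ref{thm:sharp}(1). Under the Haar measure, $b$ is uniformly distributed on $\D$. Hence $\E|a_0|^{-\zeta}<\infty$ for all $\zeta<2$.

By \eqref{eq:rec}, multiplying the second row of $U_{x-1}$ by $w\in\T$ multiplies $L_x$ by $w$. This operation preserves the Haar measure, and $\mu$ is bounded by a multiple of that measure. So \eqref{eq:block} and \eqref{eq:average} give, for almost all $\theta$,
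\[
\E|f_m|\le C\,\E\Big(|\ta_{x,m}|\log\frac e{|\ta_{x,m}|}\Big)\le C'(m-x+1)\,e^{-\Gamma_1(m-x)} .
\]
In the last step we used $\E|\ta_{x,m}|\le2e^{-\Gamma_1(m-x)}$ and the fact that $s\log(e/s)$ is concave and increasing on $[0,1]$. The first row of $U_y$ serves the same purpose for $g_{m+1}$. By \eqref{eq:detupper}, $\E Q(0,n)\le Cn^3e^{-\Gamma_1n}$. With proposition \ref{prop:lower} we get $\eta_\pm=\Gamma_1$.

Now let $\mu$ be the Haar measure and $v\in\mathcal P$ a unit vector. Using \eqref{eq:stretch} and the coordinates $b=1-re^{i\phi}$,
\begin{align*}
\E\norm{T_0(\theta)v}^{-1}&=\frac1\pi\int_\D\frac{\sqrt{1-|b|^2}}{|1-b|}\,d^2b\\
&=\frac1\pi\int_{-\pi/2}^{\pi/2}\int_0^{2\cos\phi}\sqrt{r(2\cos\phi-r)}\,dr\,d\phi=\frac\pi4 .
\end{align*}
By iteration, $\E\norm{T^{(n)}(\theta)v}^{-1}=(\pi/4)^n$. Averaging over $v$ and using \eqref{eq:average} and concavity once more, we find $\gamma_1(\theta)=\log(4/\pi)$ for every $\theta$.

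\section{Discrete measures}

We prove theorem \ref{thm:sharp}(2). Let $N>73$, and let $s_1,\dots,s_N\in\T$ be algebraically independent over $\mathbb Q$. We take $\mu$ to be the uniform distribution on the coins
\[
U^{[l]}=s_l\begin{pmatrix}i\tau_l&\sqrt{1-\tau_l^2}\\\sqrt{1-\tau_l^2}&i\tau_l\end{pmatrix},\qquad l=1,\dots,N,
\]
with small $\tau_l>0$ to be chosen. These coins are symmetric under the exchange of left and right. We show that at any one quasi-energy the transmission amplitudes of all $N^n$ words of length $n$ add up to $O(73^n)$. On the other hand, about $N^{n/2}$ palindromes allow tunneling, each at quasi-energies of its own.

Let $J_l=\{w\in\T:|w-s_l|\le\delta\}$.

\begin{lemma}\label{lem:moebius}
For all sufficiently small $\delta>0$ the following holds. If a M\"obius transformation $\mathcal M$ maps $\D$ onto its exterior, then there is a set $X$ of at most eight indices such that $\mathcal M(J_k)\cap J_l=\emptyset$ whenever $k,l\notin X$.
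\end{lemma}

\begin{proof}
Take a maximal family of pairs $(k_i,l_i)$, with distinct $k_i$ and distinct $l_i$, such that $\mathcal M(J_{k_i})$ meets $J_{l_i}$. Let $X$ consist of all indices occurring in it. It suffices to exclude families of five pairs for small $\delta$.

Otherwise, one fixed family of five pairs occurs for a sequence of transformations with $\delta\to0$. A subsequence converges either to a constant, locally uniformly off one point, or uniformly to a M\"obius transformation $\mathcal M$. In the first case four of the points $s_{l_i}$ coincide, which is impossible.

In the second case $\mathcal M(s_{k_i})=s_{l_i}$ for all $i$. Any four of the $s_{k_i}$ then have the same cross-ratio as the corresponding $s_{l_i}$. By algebraic independence this is an identity of rational functions, so both sides contain the same four variables. As this holds for each choice of four pairs, $k_i=l_i$ for all $i$. Thus $\mathcal M$ is the identity. But $\mathcal M$ maps $\D$ onto its exterior, a contradiction.
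\end{proof}

Fix such a $\delta<1$, so small that also $|s_k-s_l|>6\delta$ for $k\neq l$ and $|s_1^2-s_2^2|>4\delta$. Put $\tau_0=\delta^2/(2N)$.

\begin{proposition}\label{prop:count}
If $\tau_l\le\tau_0$ for all $l$, then $\Gamma_1\ge\log(N/73)$.
\end{proposition}

\begin{proof}
Fix $\theta\in\T$. By \eqref{eq:TS}, the transfer matrix $T$ of a word maps the direction $w\in\T$ to
\[
T\cdot w=\ra'+\frac{\ta\ta'w}{1-\ra w},
\]
and this map is an automorphism of $\D$. The direction is stretched by $|1-\ra w|/|\ta|$. Choose $w_0\in\T$ with $\ra w_0=|\ra|$. Then $|1-\ra w|\ge\frac12|w-w_0|$.

For a single letter $l$ we have $\ra=\ra'=\theta s_l\sqrt{1-\tau_l^2}$ and $|\ta|=\tau_l$. Since $\tau_l^2+2\tau_l^2/\delta\le\delta$, we obtain the following, where the bar denotes complex conjugation.
\begin{itemize}
\item[(a)] The letter $l$ maps each direction outside $\overline{\theta J_l}$ into $\theta J_l$ and stretches it by at least $\delta/(2\tau_l)$.
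\end{itemize}
For an arbitrary word $u$, possibly empty, apply lemma \ref{lem:moebius} to $\mathcal M(w)=1/(\theta\,T\cdot(\theta w))$. At most one arc $\theta J_k$ comes within $2\delta$ of $w_0$, and we add its index to $X$. This gives a set $X(u)$ of at most nine letters with the following property.
\begin{itemize}
\item[(b)] If $k,l\notin X(u)$, the word $u$ maps each direction in $\theta J_k$ to a direction outside $\overline{\theta J_l}$ and stretches it by at least $\delta$.
\end{itemize}

Define \emph{resonant} words recursively. The empty word is resonant. If $u$ and $u'$ are resonant and $l\in X(u)\cup X(u')$, then $u\,l\,u'$ is resonant. The number $\nu_n$ of resonant words of length $n$ satisfies $\nu_0=1$ and $\nu_n\le18\sum_{i+j=n-1}\nu_i\nu_j$. Comparison with the Catalan numbers gives $\nu_n\le72^n$.

Write a given word as $u_0l_1u_1\cdots l_ru_r$, with letters $l_i$, resonant words $u_i$, and $r$ as small as possible. Minimality implies $l_i\notin X(u_{i-1})\cup X(u_i)$. Start from a direction $\theta s_k$ with $k\notin X(u_0)$, and apply (b) and (a) in turn. The transfer matrix of the word has norm at least
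\[
\delta\,\big(\delta^2/(2\tau_0)\big)^r=\delta N^r .
\]
At most $\binom nrN^r72^{n-r}$ words of length $n$ have a given value of $r$. Hence
\[
\E\norm{T^{(n)}(\theta)}^{-1}\le\frac1{\delta N^n}\sum_{r=0}^n\binom nr72^{n-r}=\frac1\delta\Big(\frac{73}N\Big)^n .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mirror}
Let $\varepsilon>0$. Put $\tau_l=\tau_0$ for $l\ge3$ and $\tau_1=\tau_2=\tau$. If $\tau$ is small enough, then
\[
\eta_+\le(1+2\varepsilon)\log N-\tfrac12\log(N-2).
\]
\end{proposition}

\begin{proof}
Let $B=2/\tau_0$, and choose $\tau\le\tau_0$ with $B^4(2\tau/\delta)^{\varepsilon/4}<1$. Take $x=-m$, $y=m+1$ and $k=\lceil\varepsilon m\rceil$. Consider the event that
\begin{itemize}
\item $U_{-i}=U_i$ for $1\le i\le m+2k$;
\item the sites $1,\dots,m$ carry letters from $\{3,\dots,N\}$;
\item these are followed by a \emph{wall} of $k$ letters $1$ and then $k$ letters $2$.
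\end{itemize}
Its probability is $(N-2)^mN^{-2m-4k}$. We claim that on this event $\int|f_0g_1|\,d\theta\ge\frac12$ for large $m$.

Let $\ta_*$ be a transmission amplitude of the wall and $\ra_*$ its reflection amplitude seen from the inside. For each $\theta\in\T$ there is an $l\in\{1,2\}$ with $|\theta^2s_l^2-1|>2\delta$. Then $\theta J_l$ and $\overline{\theta J_l}$ are disjoint, and (a) can be iterated. The product of the transmission amplitudes of the two halves of the wall therefore has modulus at most $2(2\tau/\delta)^k$ on all of $\T$. The amplitude $\ta_*$ is this product divided by $1-\psi$, where $\psi$ is a product of two reflection amplitudes. As $\psi$ maps $\D$ into itself and vanishes at $0$, Littlewood's subordination principle gives $\int|1-\psi|^{-1/2}d\theta\le\int|1-\theta|^{-1/2}d\theta<\infty$. Hence
\[
\norm{\ta_*}_2^2\le\int_\T|\ta_*|^{1/2}d\theta\le C(2\tau/\delta)^{k/2},\qquad\text{and so}\qquad B^{4m}\norm{\ta_*}_2\to0 .
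\]

Put $L=L_{-m}$ and $R=R_{m+1}$. The difference $L-\ra_*$ collects the paths which cross the wall. It is a transmission amplitude of the wall times a first-arrival amplitude, and the latter has $H^2$ norm at most one by lemma \ref{lem:scatt}(1). The same holds for $R-\ra_*$. Thus
\[
\int_\T|L-\ra_*|\,d\theta\le\norm{\ta_*}_2,\qquad\int_\T|R-\ra_*|\,d\theta\le\norm{\ta_*}_2 .
\]
Let $\ta=\ta_{-m,0}$ and $\ra=\ra_{-m,0}$. By mirror symmetry and \eqref{eq:block},
\[
|f_0|=\frac{|\ta|}{|1-\ra L|},\qquad|g_1|=\frac{|\ta|}{|1-\ra R|}.
\]
On $\T$ we have $|\ta|\ge B^{-m}$, and both denominators are at least $|\ta|^2/2$. It follows that
\begin{align*}
|f_0|^2&\le|f_0g_1|+8B^{4m}|L-R|,\\
\operatorname{Re}\frac{1+\ra L}{1-\ra L}=\frac{|\ta|^2+|\ra|^2(1-|L|^2)}{|1-\ra L|^2}&\le|f_0|^2+4B^{4m}\big(|\ta_*|^2+2|L-\ra_*|\big).
\end{align*}
The left side of the second line is the boundary value of a bounded harmonic function which equals one at the origin. Integration gives
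\[
\int_\T|f_0g_1|\,d\theta\ge1-28B^{4m}\norm{\ta_*}_2 ,
\]
which proves the claim.

Consequently $\E F(0,2m+1)\ge\frac12(N-2)^mN^{-2m-4k}$ for large $m$. By \eqref{eq:rec}, increasing $y$ by one multiplies $|g_1|$ by at least $\tau/2$, so even distances obey the same bound up to a constant. Proposition \ref{prop:count} gives $\Gamma_1>0$. Hence \eqref{eq:formula} applies and yields the assertion.
\end{proof}

By propositions \ref{prop:count} and \ref{prop:mirror},
\[
\frac{\eta_+}{\Gamma_1}\le\frac{(1+2\varepsilon)\log N-\frac12\log(N-2)}{\log(N/73)} .
\]
The right side tends to $\frac12+2\varepsilon$ as $N\to\infty$. Since $\varepsilon$ is arbitrary, theorem \ref{thm:sharp}(2) follows.

\end{document}
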